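\documentclass[amsmath,amssymb,onecolumn,pra]{revtex4-1}
\usepackage{hyperref}

\begin{document}

\title{Edge-orientation effects on the topological phase diagram of spin-orbit coupled ultracold atoms with gain/loss}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On-site gain/loss broadens the topological transition of spin-orbit coupled atoms in a square optical lattice into a gapless interval, and has been reported to preserve the conventional bulk-boundary correspondence.
Here we consider strips with edges of any rational slope, allowing both the Zeeman field and the staggered potential to be complex, and show analytically that the open and periodic phase diagrams agree only if the edges follow a mirror line of the lattice.
For every other slope the topological phase extends into the periodic gapless interval, except at finitely many resonances, for which we give a necessary and sufficient condition. We also obtain the asymptotic shift of the transition in closed form.
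For weak gain/loss, an edge at angle $\psi$ contracts the gapless interval by the factor $|\cos4\psi|$ or $|\cos2\psi|$, depending on the transition. As a result, the edge orientation alone can raise the critical loss by an arbitrarily large factor.
Each edge carries one net chiral mode throughout the enlarged phase, and for edges along a lattice axis we derive an exactly real dispersion of this mode.
\end{abstract}

\maketitle

\section{Introduction}

Ultracold atoms with synthetic spin-orbit coupling realize Chern bands in two-dimensional (2D) optical lattices \cite{Wu2016}. State-dependent loss can be added to spin-orbit coupled gases \cite{Ren2022}, and has been used to produce a 2D non-Hermitian skin effect \cite{Zhao2025}. It is thus natural to ask how much loss a topological phase can bear in a sample with edges.

Under periodic boundary conditions (PBCs) this question was answered by Xu {\it et al.} \cite{Xu2022} for a model with a complex Zeeman field and a complex staggered potential. They found that a gapless interval separates the topological and trivial phases. From calculations on square samples they concluded that on-site gain/loss causes no skin effect and preserves the conventional bulk-boundary correspondence. Bartlett and Zhao \cite{Bartlett2023} also found the conventional correspondence for slabs without the staggered potential, and so did Wu {\it et al.} \cite{Wu2019} for a related inversion-symmetric model. In these tests the edges follow the lattice axes.

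On the other hand, reciprocal 2D lattices are known to show a skin effect at edges that do not match their symmetry. This effect is tied to exceptional points \cite{Zhang2022,Fang2022,Zhou2023} and to the absence of reflection channels \cite{Zhang2023}. General formulations of the open-boundary bands are available \cite{Wang2024,Xiong2024,Wang2025}, and open boundaries have been seen to displace or create band touchings \cite{Luo2018,Zhao2026}. To our knowledge, these works do not determine how a topological phase boundary depends on the slope of the edge.

Here we address this problem for the model of Ref.~\cite{Xu2022} and all rational slopes. We find an exact criterion for the gap of a strip to close at the PBC transition. It holds identically for mirror edges and fails almost everywhere for all others, so the topological phase generally survives where the Bloch bands are already gapless. We then calculate the shift of the transition, and both ends of the gapless interval at weak gain/loss.

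Finally, we show that the enlarged phase has a unit Chern number and one net chiral mode per edge, and we explain the real edge spectrum observed numerically in Ref.~\cite{Xu2022}. All results below are analytical.

\section{The non-Hermitian tight-binding model}

We set the lattice constant and the intra-spin hopping to one. The Bloch matrix of Ref.~\cite{Xu2022} can be written as
\begin{equation}
H_{\mathbf k}=\alpha\,\tau_z+\Delta\,\tau_x+h\,\sigma_z+2t'\tau_y(\sin k_x\,\sigma_x+\sin k_y\,\sigma_y),
\qquad \alpha=2(\cos k_x+\cos k_y).
\label{eq:H}
\end{equation}
The Pauli matrices $\sigma_j$ act on the spin, and $\tau_j$ on the pair of momenta $\{\mathbf k,\mathbf k+\mathbf K\}$ with $\mathbf K=(\pi,\pi)$. The spin-orbit strength is $t'>0$. The Zeeman field $h=h_r+ih_i$ and the staggered potential $\Delta=\Delta_r+i\Delta_i$ are complex, and we take $h_r>0$ and $\Delta_r\ge0$ unless stated otherwise. The characteristic polynomial is
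\begin{equation}
f(\mathbf k,E)=F_+F_-,\qquad F_\pm=(h\pm s)^2+B-E^2,
\label{eq:f}
\end{equation}
where $s=\sqrt{\alpha^2+\Delta^2}$ with ${\rm Re}\,s\ge0$, and $B=4t'^2(\sin^2k_x+\sin^2k_y)$.

For $\Delta\neq0$ the translations form a checkerboard lattice. For $\Delta=0$, reversing the sign of the down-spin amplitude on one sublattice restores all translations of the square lattice and leaves a two-band model. In that case we use this smaller cell, and $f$ stands for $F_-$ with $s=\alpha$. In both cases $f$ has the full point symmetry of the square.

The PBC phase diagram \cite{Xu2022} is conveniently expressed through
\begin{equation}
a^2=(h_r^2-\Delta_r^2)\Big(1+\frac{\Delta_i^2}{h_r^2}\Big),\qquad b=h_i-\frac{\Delta_r\Delta_i}{h_r},
\end{equation}
which reduce to $a=h_r$ and $b=h_i$ at $\Delta=0$. For real $\mathbf k$ and real $y$ (see Appendix~\ref{AA}),
\begin{equation}
f(\mathbf k,iy)=0\quad\Longleftrightarrow\quad \alpha=a\ \text{ and }\ B+y^2=b^2,
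\label{eq:zeros}
\end{equation}
up to a reciprocal lattice vector. For $0<a<4$, the curve $\alpha=a$ is the band-inversion ring. The minimum $B_1$ and maximum $B_2$ of $B$ on this ring are
\begin{align}
B_1&=t'^2a(4-a) &&\text{at }(\pm k_1,0),\ (0,\pm k_1), && k_1=\arccos(a/2-1),\notag\\
B_2&=t'^2(8-a^2/2) &&\text{at }\pm(k_2,k_2),\ \pm(k_2,-k_2), && k_2=\arccos(a/4).
\label{eq:B12}
\end{align}
Under PBCs the system is topological for $b^2<B_1$, gapless for $B_1\le b^2\le B_2$, and trivial for $b^2>B_2$.

We now cut a strip with normal $\mathbf n=(p,q)$, where $p\ge q\ge0$ are coprime, and keep it periodic along its edges. The shortest translation along the edge is
\begin{equation}
\mathbf T=N(q,-p),\qquad
N=\begin{cases}2,&\Delta\ne0\text{ and }p+q\text{ odd},\\ 1,&\text{otherwise}.\end{cases}
\end{equation}
Let $\mathbf T'$ complete $\mathbf T$ to a lattice basis. The edge momentum $\phi=\mathbf k\cdot\mathbf T$ is real, while $z=e^{i\mathbf k\cdot\mathbf T'}$ may be complex, so that ${\rm Im}\,\mathbf k$ is parallel to $\mathbf n$. At fixed $(\phi,E)$, $f$ is a Laurent polynomial in $z$ with powers from $-J$ to $J$. We order its roots as $|z_1|\le\dots\le|z_{2J}|$, including roots at $0$ or $\infty$ if an extreme coefficient vanishes. The bulk bands of a wide strip are defined by the standard non-Bloch condition \cite{Yao2018,Yokomizo2019}
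\begin{equation}
|z_J(\phi,E)|=|z_{J+1}(\phi,E)|.
\label{eq:GBZ}
\end{equation}
We call the strip {\it gapless} if these bands contain $E=0$, and say that it has a {\it real gap} if they avoid the whole imaginary axis. Its {\it topological phase} consists of the parameters that can be reached from the Hermitian Chern insulator without closing the real gap.

\section{Topological phase diagram of a strip}

A strip is gapped wherever the PBC system is, and its topological phase contains the PBC one. For the mirror edges $\mathbf n=(1,0)$ and $(1,1)$ the two phase diagrams are identical (Appendix~\ref{AA}). For all other edges they differ, as described by the following three results.

\medskip
(1) Resonance criterion. {\it Let $p>q\ge1$ and $0<a<4$. At the boundary $b^2=B_1$ of the PBC topological phase, the strip is gapless if and only if}
\begin{equation}
\sin(Npk_1)\,\sin(Nqk_1)\,\sin\frac{N(p-q)k_1}{2}=0.
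\label{eq:res1}
\end{equation}
{\it Otherwise its topological phase extends across this boundary. At the other boundary $b^2=B_2$, the strip is gapless if and only if}
\begin{equation}
\sin(Nqk_2)\,\sin[N(p-q)k_2]\,\sin[N(p+q)k_2]=0,
\label{eq:res2}
\end{equation}
{\it and otherwise it stays gapped across that boundary.}
\medskip

The proof is given in Appendix~\ref{AA}. The Bloch bands touch at four momenta, two with each sign of the normal velocity $\mathbf n\cdot\nabla\alpha$. The strip becomes gapless only if two of opposite sign share the same edge momentum. For a given slope, Eqs.~\eqref{eq:res1} and \eqref{eq:res2} hold at only finitely many values of $a$.

For example, take $\mathbf n=(2,1)$. At $\Delta=0$, each equation has the single solution $h_r=2$, so the gapless interval shrinks from both ends at every other $h_r\in(0,4)$. Any nonzero $\Delta$ doubles the edge period and adds the solutions $a=2\pm\sqrt2$ to Eq.~\eqref{eq:res1}.

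Just beyond a nonresonant boundary, $f(\mathbf k,0)$ has a nonzero winding number on $|z|=1$ for a range of $\phi$, which signals a skin effect \cite{Okuma2020,Zhang2020}. The conventional bulk-boundary correspondence therefore fails there, although the gain/loss is purely on-site.

\medskip
(2) Shift of the transition. Let $\|x\|$ be the distance from $x$ to the nearest multiple of $2\pi/N$, and define the detuning $d\ge0$ from resonance by
\begin{equation}
d^2=\min\left\{\frac{\|2qk_1\|^2}{4p^2},\ \frac{\|2pk_1\|^2}{4q^2},\ \frac{pq\,\|(p-q)k_1\|^2}{(p+q)(p^3+q^3)}\right\}.
\label{eq:d}
\end{equation}
{\it If $|b|$ is increased by tuning $h_i$, the topological phase of the strip ends at}
\begin{equation}
b^2=t'^2(4-a)\left[a+2d^2+O(d^3)\right]\qquad(d\to0).
\label{eq:shift}
\end{equation}
{\it The error is uniform over all slopes with bounded $p/q$, and over compact sets of parameters with $h_r>0$ and $0<a<4$.}
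\medskip

This result is also derived in Appendix~\ref{AA}. It applies to any slope near a resonance. Since $d\le\pi/(2Np)$, it also describes edges of high index at any fixed $a$. Their phase boundary is a chain of lobes of height $O(p^{-2})$, which touch the PBC boundary exactly at the solutions of Eq.~\eqref{eq:res1}.

For $\mathbf n=(2,1)$ and $\Delta=0$, Eq.~\eqref{eq:shift} gives $h_i^2\simeq t'^2[4+3(h_r-2)^2]$ near $h_r=2$. The PBC boundary is $h_i^2=t'^2[4-(h_r-2)^2]$. The maximum of the critical loss is thus turned into a local minimum.

\medskip
(3) Contraction of the gapless interval. At weak gain/loss both ends of the interval can be found. The interval grows out of a Dirac point, at which a complex mass $\mu=m+i\gamma$ vanishes. The cases we treat are listed below, with $s_0=\sqrt{16+\Delta^2}$. The numbers $\nu$ and $c$ specify the leading anisotropy $c\,k^\nu\cos\nu\theta$ of $s$ along a contour of constant $B$, in polar coordinates $(k,\theta)$ about the Dirac point.
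\begin{center}
\begin{tabular}{c@{\qquad}l@{\qquad}l@{\qquad}c@{\qquad}c@{\qquad}c}
\hline\hline
 & Dirac point & Condition & $\mu$ & $\nu$ & $c$\\
\hline
(i) & $(0,0)$ & ${\rm Re}\,s_0>0$ & $h-s_0$ & 4 & $-1/(4s_0)$\\
(ii) & $(0,\pi)$ & $\Delta_r>0$ & $h-\Delta$ & 4 & $1/(4\Delta)$\\
(iii) & $(\pi,0)$ and $(0,\pi)$ & $\Delta=0$, $p+q$ odd & $h$ & 2 & $\pm1$\\
\hline\hline
\end{tabular}
\end{center}
In case (iii), $h_r$ may have either sign. Let $R=|\gamma|/2t'$ and $c_r={\rm Re}\,c$, and let $\psi$ be the angle between the edge and the $x$ axis.

{\it For a fixed slope and $R\to0$, the gapless values of $m$ are}
\begin{align}
|m-m_0|&\le|c_r|R^\nu &&\text{under PBCs},\notag\\
|m-m_0|&\le|\cos\nu\psi|\,|c_r|R^\nu &&\text{in the strip},
\label{eq:cos}
\end{align}
{\it up to $O(R^{\nu+1})$ at the end points. The center $m_0=O(R^2)$ does not depend on the edge. The topological phase reaches the contracted interval from below in case} (i){\it, from above in case} (ii){\it, and from both sides in case} (iii).
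\medskip

The proof is given in Appendix~\ref{AB}. The contraction factors
\begin{equation}
|\cos4\psi|=\frac{|p^4-6p^2q^2+q^4|}{(p^2+q^2)^2},\qquad |\cos2\psi|=\frac{p^2-q^2}{p^2+q^2}
\end{equation}
are purely geometric. For instance, at $\Delta=0$ the interval near $h_r=4$ has the end points
\begin{equation}
h_r=4-R^2-\frac{3}{16}R^4\pm\frac{|\cos4\psi|}{16}R^4+O(R^5).
\end{equation}
For $\mathbf n=(2,1)$, $(5,2)$ and $(12,5)$, its width is $7/25$, $41/841$ and $239/28561$ of the PBC width. As the edge approaches an angle of $22.5^\circ$ to a lattice axis, the interval collapses to a point at this order, as in a Hermitian transition.

In case (iii), Eq.~\eqref{eq:cos} gives the critical loss at small Zeeman field,
\begin{equation}
\lim_{h_r\to0^+}\frac{|h_i|_{\rm strip}}{|h_i|_{\rm PBC}}=\sqrt{\frac{p^2+q^2}{p^2-q^2}}.
\label{eq:ratio}
\end{equation}
For $q=p-1$ this ratio grows as $\sqrt p$, without bound. There is no conflict with Eq.~\eqref{eq:shift}, where the limit of high index is taken at fixed $a$. The two limits do not commute.

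\section{Non-Bloch Chern number}

In the added part of the topological phase the Bloch bands touch, and their Chern number is undefined. A non-Bloch Chern number \cite{YaoSong2018} takes its place. We write it in the Green's-function form of Ref.~\cite{Ishikawa1986}, using a radius function as in Ref.~\cite{Wang2025}.

When the real gap is open, there is a smooth function $r(\phi,y)$ with $|z_J(\phi,iy)|<r<|z_{J+1}(\phi,iy)|$ and $r=1$ at large $|y|$. Let $H(z,\phi)$ be the Bloch matrix in the unit cell of the strip. Then $G=H(re^{i\theta},\phi)-iy$ is invertible, and we define
\begin{equation}
C_{\mathbf n}=\frac1{24\pi^2}\int_{\theta,\phi,y}{\rm tr}\,(G^{-1}{\rm d}G)^3,
\label{eq:C}
\end{equation}
with the orientation that gives the usual Chern number for a Hermitian insulator. No eigenvectors enter, so the exceptional loops found in Ref.~\cite{Xu2022} require no special treatment.

Under a deformation of $G$, the integrand changes by the exact form $3\,{\rm d}\,{\rm tr}[G^{-1}\delta G\,(G^{-1}{\rm d}G)^2]$, whose boundary term vanishes as $|y|\to\infty$. Hence $C_{\mathbf n}$ is independent of $r$ and is constant in the topological phase.

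Every point with $0<a<4$ and $b^2<B_1$ is joined to a Hermitian one within that region. First tune $h_i$ until $b=0$. Then, if $\Delta\ne0$, move $\Delta$ along a straight line to $1$ with $h=\sqrt{a^2+\Delta^2}$, which keeps $a$ and $b$ fixed. The end point has $0<h^2-\Delta^2<16$ and a unit Chern number \cite{Xu2022}. Therefore $|C_{\mathbf n}|=1$ throughout the enlarged phase.

\section{Boundary-dependent chiral edge states}

The invariant \eqref{eq:C} restores the bulk-boundary correspondence. We show in Appendix~\ref{AC} that, in the topological phase, the eigenvalues of a wide finite strip near the imaginary axis converge to isolated eigenvalues of its two edges. On each edge, the net number that cross ${\rm Re}\,E=0$ as $\phi$ increases by $2\pi$ is $\pm1$.

For an edge along the $y$ axis (an AB boundary in Ref.~\cite{Xu2022}), the dispersion can be found exactly. The matrix $Y=\tau_y\sigma_y$ anticommutes with every term of Eq.~\eqref{eq:H} except $2t'\sin k_y\,Y$, for any complex $h$ and $\Delta$. The chiral-symmetry argument known for Hermitian Dirac models \cite{Mong2011} can thus be applied. It yields an edge state with
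\begin{equation}
E=\pm2t'\sin k_y\qquad\text{whenever}\qquad (a-2\cos k_y)^2<4-\frac{b^2}{t'^2}<(a+2\cos k_y)^2,
\label{eq:edge}
\end{equation}
with opposite signs on the two edges (Appendix~\ref{AC}). At $k_y=0$ this condition is precisely $b^2<B_1$. The energy is real and independent of the gain/loss, which explains why the real edge spectrum of Ref.~\cite{Xu2022} persists without parity-time symmetry.

\section{Conclusion and discussion}

We have shown that the phase diagram of spin-orbit coupled atoms with on-site gain/loss depends on the orientation of the edges, and that the PBC diagram applies only to mirror edges. For other edges the transitions coincide with the PBC ones only at the resonances \eqref{eq:res1} and \eqref{eq:res2}. Elsewhere the gapless interval shrinks, as quantified by Eqs.~\eqref{eq:shift} and \eqref{eq:cos}, and chiral edge modes persist in the enlarged topological phase.

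The resonance criterion is exact, whereas Eqs.~\eqref{eq:shift} and \eqref{eq:cos} are asymptotic. We have no closed form for a general slope at arbitrary loss. Gap closings are meant in the sense of Eq.~\eqref{eq:GBZ}, while open real gaps are also established directly for finite strips.

Our results rely on conservation of the edge momentum. Disorder and corners mix different $\phi$ and can change such spectra strongly \cite{Xiong2024,ZhangSun2023}, so they need a separate analysis. Moreover, finite-time dynamics far from the edges does not depend on the boundary \cite{Pavliuk2026}. An experimental test should therefore probe the modes of a narrow, long channel, for example between two optical walls that are rotated relative to the lattice.

\appendix

\section{Conditions for gap closing in a strip}
\label{AA}

{\it Zeros at real momenta.} For real $\mathbf k$ we have $B\ge0$, so $F_\pm(\mathbf k,iy)=0$ requires $h\pm s$ to be purely imaginary. Only $F_-$ can vanish, and then ${\rm Re}\,s=h_r$. The imaginary part of $s^2=\alpha^2+\Delta^2$ gives ${\rm Im}\,s=\Delta_r\Delta_i/h_r$, and its real part gives $\alpha^2=a^2$. It follows that $h-s=ib$ and $F_-=B+y^2-b^2$. These steps are reversible. For $\Delta\neq0$ the rings $\alpha=\pm a$ differ by the reciprocal vector $\mathbf K$, and for $\Delta=0$ only $\alpha=a$ occurs. This gives Eq.~\eqref{eq:zeros}. Equation~\eqref{eq:B12} follows from the identity
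\begin{equation}
B=t'^2\left[8-\alpha^2/2-2(\cos k_x-\cos k_y)^2\right].
\label{eq:Bid}
\end{equation}

{\it Counting of roots.} The winding number of $f$ on $|z|=1$ equals the number of roots inside this circle minus $J$. It vanishes at large $|y|$ and can change only at a zero with real $\mathbf k$. We use three consequences.

(a) Suppose that $(\phi,y)$ can be joined to large $|y|$ without meeting a real zero. Then $|z_J|<1<|z_{J+1}|$. In particular, the strip has a real gap for $b^2<B_1$.

(b) Suppose that $f(\mathbf k,0)$ has no real zero. Its winding number is then independent of $\phi$, and it vanishes at $\phi=0$ because $f$ is even in $\mathbf k$. The strip is therefore gapped whenever the PBC system is.

(c) For a mirror edge, the reflection that reverses $\mathbf n$ preserves $f$ and $\phi$. The root moduli are thus symmetric under $|z|\to1/|z|$, and Eq.~\eqref{eq:GBZ} holds exactly when a root lies on the unit circle. The bands are then the Bloch bands. By evenness of $f$, the same symmetry of the roots holds for any edge at $\phi=0,\pi$.

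The roots are continuous, and only a compact set of $(\phi,y)$ needs to be examined. Both the gap at $E=0$ and the real gap therefore persist under small changes of the parameters.

{\it Proof of result} (1). Let $\delta=b^2-B_j$ with $j=1$ or $2$, and vary it through $h_i$, which leaves $a$ fixed. At $\delta=0$, the real zeros of $f(\mathbf k,0)$ are the four points in Eq.~\eqref{eq:B12}. They are extrema of $B$ on the ring, so $\nabla B=\lambda\nabla\alpha$ with a real $\lambda$ that is common to all four. Using $h-s=ib$, we find at these points
\begin{equation}
\nabla F_-=Z\,\nabla\alpha,\qquad \frac{\partial F_-}{\partial\delta}=-1,\qquad Z=\lambda-\frac{2iab}{s},
\end{equation}
and ${\rm Im}\,Z=-2abh_r/|s|^2\ne0$. For $p>q\ge1$ we have $\mathbf n\cdot\nabla\alpha\ne0$ at all four points. Each is therefore a simple root at its own $\phi$. Writing the displacement of this root as $\zeta\mathbf n$, we obtain
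\begin{equation}
\frac{{\rm d}\zeta}{{\rm d}\delta}=\frac1{Z\,\mathbf n\cdot\nabla\alpha}.
\label{eq:vel}
\end{equation}
Thus the two roots with $\mathbf n\cdot\nabla\alpha<0$ (class I) cross the unit circle in one direction, and the other two (class II) cross it in the opposite direction.

Now approach $\delta=0$ from the side that is gapped under PBCs, where $J$ roots lie inside the circle and $J$ outside. In the limit, Eq.~\eqref{eq:GBZ} holds if and only if a root from each side reaches the circle at the same $\phi$. This means that a point of class I and a point of class II have equal edge momenta.

The points of class II are the negatives of those of class I. The condition is therefore that two edge momenta of class I, possibly the same one taken twice, add up to a multiple of $2\pi$. These momenta are
\begin{align}
j=1:&\quad \phi(k_1,0)=Nqk_1, && \phi(0,k_1)=-Npk_1,\notag\\
j=2:&\quad \phi(k_2,k_2)=N(q-p)k_2, && \phi(k_2,-k_2)=N(q+p)k_2.
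\end{align}
The three possible sums give Eqs.~\eqref{eq:res1} and \eqref{eq:res2}. If no sum is a multiple of $2\pi$, the gap is open at $\delta=0$ and hence nearby. For $j=1$ there is no real zero with $y\ne0$, so by (a) it is a real gap. Once $\delta$ passes through zero, Eq.~\eqref{eq:vel} shows that the winding number on $|z|=1$ becomes nonzero at these edge momenta.

{\it Proof of result} (2). Take $j=1$ and put $u=\alpha-a$. We insert $\cos k_x-\cos k_y=\alpha/2-2\cos k_y$ into Eq.~\eqref{eq:Bid} and expand about $(k_1,0)$:
\begin{equation}
F_-(\mathbf k,iy)=Zu+\Lambda k_y^2+y^2-\delta+O(|u|^2+|k_y|^4+\delta^2),\qquad \Lambda=2t'^2(4-a).
\end{equation}
Consider the line $\mathbf k=(k_1,\eta)+\zeta\mathbf n$ with real $\eta$, whose edge momentum is $N(qk_1-p\eta)$. On this line,
\[
u=-2p\zeta\sin k_1-\eta^2+O(|p\zeta|^2+|p\zeta\eta|+\eta^4).
\]
The implicit function theorem gives a unique small root,
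\begin{equation}
2p\zeta\sin k_1=-\eta^2-\frac{\delta-y^2-\Lambda\eta^2}{Z}+O(\varepsilon^3),\qquad \varepsilon^2=|\delta|+y^2+\eta^2.
\end{equation}
Near $(0,k_1)$ the same holds with $p$ and $q$ exchanged, and the roots of class II follow from $\mathbf k\to-\mathbf k$. The errors depend on the slope only through $p/q$.

The quantity $x=-2\sin k_1\,{\rm Im}\,\zeta/{\rm Im}(1/Z)$ is a fixed nonzero multiple of $\ln|z|$. The four families of roots have
\begin{equation}
x=\pm\frac{\delta-y^2-\Lambda\eta^2+O(\varepsilon^3)}{w}.
\label{eq:x}
\end{equation}
Here the upper sign belongs to class I, and $w=p$ near $(\pm k_1,0)$, while $w=q$ near $(0,\pm k_1)$.

By compactness, for small $\delta$ every zero of $f(\mathbf k,iy)$ with $|{\rm Im}\,\mathbf k|$ below a fixed constant lies near one of the four points and has small $y$. It therefore belongs to one of these families. This constant does not depend on the slope, and all other roots remain on their original sides of the unit circle. A root in Eq.~\eqref{eq:x} passes beyond the circle by at most $|{\rm Im}\,\mathbf k|=O(\delta)$. Hence the real gap first closes when two roots of different classes have the same $x$ at the same $(\phi,y)$.

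Label these roots by $(w,\eta)$ and $(w',\eta')$. By Eq.~\eqref{eq:x}, equality of $x$ forces $y^2$, $\eta^2$ and $\eta'^2$ to be $O(\delta)$, and reads
\begin{equation}
\delta+O(\delta^{3/2})=y^2+\Lambda\,\frac{ww'}{w+w'}\left(\frac{\eta^2}{w}+\frac{\eta'^2}{w'}\right).
\label{eq:close}
\end{equation}
Equality of the edge momenta means $\pm w\eta\pm w'\eta'\equiv\chi$ modulo $2\pi/N$, where $(w,w',\chi)$ is one of
\[
(p,p,2qk_1),\qquad (q,q,2pk_1),\qquad (p,q,(p-q)k_1).
\]
Under this constraint the Cauchy-Schwarz inequality gives
\begin{equation}
\frac{\eta^2}{w}+\frac{\eta'^2}{w'}\ge\frac{\|\chi\|^2}{w^3+w'^3},
\end{equation}
and equality is attained. The minimum of the right-hand side of Eq.~\eqref{eq:close} is thus $\Lambda d^2$, with $d$ as in Eq.~\eqref{eq:d}. The gap cannot close before $\delta=\Lambda d^2-O(d^3)$.

Conversely, take $y=0$ and the minimizing values $\eta,\eta'=O(d)$. By Eq.~\eqref{eq:x}, the two roots exchange their order at $\delta=\Lambda d^2+O(d^3)$, so the gap must have closed by then. Since $b^2=B_1+\delta$, this proves Eq.~\eqref{eq:shift}.

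\section{Contraction of the gapless interval}
\label{AB}

We measure $\mathbf k$ from the Dirac point and put $v=2t'$. We may take $\gamma>0$, because complex conjugation of $h$ and $\Delta$ only inverts the root moduli. Near the Dirac point, the zeros of $f$ are those of
\begin{equation}
F_-=[\mu-\Phi(B)-A]^2+B-E^2,\qquad B=v^2k^2+O(k^4),\qquad A=c\,k^\nu\cos\nu\theta+O(k^{\nu+2}).
\label{eq:local}
\end{equation}
Here $\Phi$ is a polynomial with $\Phi(0)=0$, and $k^\nu\cos\nu\theta$ is understood as a polynomial in $k_x$ and $k_y$. The table in the main text follows from these expansions:

(i) Near $(0,0)$, $\alpha-4=-B/v^2-3B^2/(16v^4)-k^4\cos(4\theta)/16+O(k^6)$, and ${\rm d}s/{\rm d}\alpha=4/s_0$. Hence $c=-1/(4s_0)$ and $\Phi'(0)=-4/(s_0v^2)$.

(ii) Near $(0,\pi)$, $s-\Delta=\alpha^2/(2\Delta)+O(k^8)$ and $\alpha^2=k^4(1+\cos4\theta)/2+O(k^6)$. Hence $c=1/(4\Delta)$ and $\Phi=cB^2/v^4$.

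(iii) Here $s=\alpha=\pm k^2\cos2\theta+O(k^4)$ and $\Phi=0$. The two Dirac points have $\phi=q\pi$ and $-p\pi$. These differ for odd $p+q$, so the points can be treated separately.

{\it Reduction to two roots.} At $\mu=0$, the only real zeros of $f(\mathbf k,iy)$ are the Dirac points, with $y=0$. Each is a double root at $\phi=0$ or $\pi$. By (c) of Appendix~\ref{AA}, the remaining roots are divided equally between the two sides of the unit circle. For nearby $(\mu,\phi,y)$, the two small roots of Eq.~\eqref{eq:local} are therefore $z_J$ and $z_{J+1}$.

For small $\mu$, a real zero lies near a Dirac point and satisfies
\[
m={\rm Re}(\Phi+A),\qquad B+y^2=[\gamma-{\rm Im}(\Phi+A)]^2.
\]
This requires $m=O(R^2)$ and $v^2k^2+y^2=\gamma^2[1+O(R)]$. Write $\mathbf k=R(\rho\,\mathbf e_\parallel+\xi\,\mathbf e_\perp)$, where $\mathbf e_\parallel=(\cos\psi,\sin\psi)$, $\mathbf e_\perp=(-\sin\psi,\cos\psi)$, $\rho$ is real and $\xi$ is complex. By (a), the real gap can close only if
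\begin{equation}
m=O(R^2),\qquad Q_0\equiv1-y^2/\gamma^2-\rho^2\in[-1,1].
\end{equation}
All estimates below are uniform in this range. In terms of the two roots $\xi_1$ and $\xi_2$, Eq.~\eqref{eq:GBZ} means ${\rm Im}\,\xi_1={\rm Im}\,\xi_2$, that is,
\begin{equation}
Q\equiv(\xi_1-\xi_2)^2/4\in[0,\infty).
\label{eq:Q}
\end{equation}

{\it Separation of the anisotropy.} The equation $X=-y^2-[\mu-\Phi(X)]^2$ defines an analytic function $X(\mu,y)$ near the origin, and $F_-=0$ is equivalent to $B=X(\mu-A,y)$. In our range,
\begin{equation}
X=\gamma^2-y^2+O(R^3),\qquad \frac{\partial X}{\partial\mu}=-2i\gamma[1+O(R)],\qquad \frac{\partial X}{\partial(y^2)}=-1+O(R).
\label{eq:X}
\end{equation}
Write $X=X_r+iX_i$, and let $\Phi_r={\rm Re}\,\Phi$ on the real axis. The imaginary part of the defining equation is $X_i=-2[m-{\rm Re}\,\Phi(X)][\gamma-{\rm Im}\,\Phi(X)]$. Since ${\rm Re}\,\Phi(X)=\Phi_r(X_r)+O(X_i)$, we obtain
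\begin{equation}
X_i=-2\gamma\,[1+O(R)]\,[m-\Phi_r(X_r)].
\label{eq:Xi}
\end{equation}
With $W=X(\mu,y)/\gamma^2$, the two roots are the zeros of $g=g_0-g_1$ in $|\xi|<2$, where
\begin{align}
g_0&=B/\gamma^2-W=\xi^2-Q_0+O(R),\notag\\
g_1&=\frac{X(\mu-A,y)-X(\mu,y)}{\gamma^2}
=\frac{icR^\nu}{\gamma}\left[e^{i\nu\psi}(\rho+i\xi)^\nu+e^{-i\nu\psi}(\rho-i\xi)^\nu\right]+O(R^\nu).
\end{align}
Note that $g_1=O(R^{\nu-1})$.

{\it The discriminant.} Consider first $g_0$ alone, with $W$ as an independent variable. Its discriminant $Q[g_0]=W-\rho^2+O(R)$ is analytic in $W$. It is real for real $W$, because $B$ is real for real $\xi$. By Cauchy's estimate its derivative is $1+O(R)$, so
\begin{equation}
{\rm Im}\,Q[g_0]=[1+O(R)]\,{\rm Im}\,W.
\label{eq:Q0}
\end{equation}
To include $g_1$, we use the power sums $\Sigma_l=\xi_1^l+\xi_2^l$, for which $Q=(2\Sigma_2-\Sigma_1^2)/4$. The argument principle gives
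\begin{equation}
\Sigma_l[g]-\Sigma_l[g_0]=-\frac{l}{2\pi i}\oint_{|\xi|=2}\xi^{l-1}\ln\Big(1-\frac{g_1}{g_0}\Big){\rm d}\xi,
\end{equation}
also when the roots coincide. Since $\Sigma_1[g_0]=O(R)$, expanding the logarithm yields
\begin{equation}
Q[g]-Q[g_0]=\frac1{2\pi i}\oint\frac{\xi\,g_1\,{\rm d}\xi}{\xi^2-Q_0}+O(R^\nu)=\frac{2icR^\nu}{\gamma}\,U\cos\nu\psi+O(R^\nu),
\label{eq:dQ}
\end{equation}
where $U=[(\rho+i\sqrt{Q_0})^\nu+(\rho-i\sqrt{Q_0})^\nu]/2$ is a real polynomial in $\rho$ and $Q_0$. Combining Eqs.~\eqref{eq:Xi}, \eqref{eq:Q0} and \eqref{eq:dQ}, we find
\begin{align}
{\rm Re}\,Q&=Q_0+O(R),\notag\\
-\frac\gamma2\,{\rm Im}\,Q&=[1+O(R)]\,[m-\Phi_r(X_r)]-c_rR^\nu U\cos\nu\psi+O(R^{\nu+1}).
\label{eq:final}
\end{align}

{\it The interval.} For $Q_0\ge0$ we have $|U|\le(\rho^2+Q_0)^{\nu/2}\le1$. Condition \eqref{eq:Q} implies $Q_0\ge-O(R)$, and hence $|U|\le1+O(R)$. A closing at $E=iy$ therefore requires
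\begin{equation}
|m-\Phi_r(X_r)|\le|c_r\cos\nu\psi|R^\nu+O(R^{\nu+1}).
\label{eq:nec}
\end{equation}
At $y=0$, the function $m-\Phi_r(X_r)$ does not involve $\psi$ and has the derivative $1+O(R)$ with respect to $m$. It thus equals $(m-m_0)[1+O(R)]$ with a unique $m_0=O(R^2)$. For real $\Phi$, $m_0=\Phi(\gamma^2)$. This proves that the strip is gapped outside the interval in Eq.~\eqref{eq:cos}.

For the converse, note that at $y=0$, $U$ is the Chebyshev polynomial $T_\nu(\rho)$. On an interval $|\rho|\le1-O(R)$ we have ${\rm Re}\,Q>0$, and $T_\nu$ takes all values between $-1+O(R)$ and $1-O(R)$. If $m$ lies inside the interval in Eq.~\eqref{eq:cos} by a sufficiently large multiple of $R^{\nu+1}$, then ${\rm Im}\,Q$ changes sign there. Hence Eq.~\eqref{eq:Q} holds for some $\rho$. The PBC result is the special case $\mathbf n=(1,0)$, by (c).

It remains to treat $y\ne0$. By Eq.~\eqref{eq:X}, $X_r$ decreases with $y^2$. At a closing, $X_r\ge-O(R^3)$, so $|X_r(y)|\le X_r(0)$. In case (i), $\Phi_r$ is decreasing, and $m-\Phi_r(X_r)$ is at most its value at $y=0$. In case (ii), $\Phi_r=c_rX_r^2/v^4$ with $c_r>0$, and it is at least that value. In case (iii) it does not depend on $y$. On the sides stated in result (3), Eq.~\eqref{eq:nec} therefore fails for every $y$. The real gap stays open from the PBC topological phase up to the contracted interval.

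\section{Properties of finite strips and edge states}
\label{AC}

{\it Finite strips.} At fixed $\phi$, a strip of $L$ cells is described by the block Toeplitz matrix $T_L[H(z,\phi)]$. Multiplying the amplitudes in cell $l$ by $r^{-l}$ shows that it is similar to $T_L[H(rz,\phi)]$.

We use the Szeg\H{o}-Widom theorem \cite{Widom1976,Bottcher2006}. Let $G(z)$ be a matrix Laurent polynomial whose determinant is nonzero and has zero winding number on $|z|=1$. Let $\ln\mathcal G$ be the average of $\ln\det G$ over that circle. Then $\det T_L[G]/\mathcal G^L$ converges as $L\to\infty$, uniformly for compact families of such $G$ of bounded degree. The half-line operators with symbols $G(z)$ and $G(1/z)$ are Fredholm of index zero, and the limit is nonzero exactly when both are invertible.

If the real gap is open, then $|z_J|<|z_{J+1}|$ in a region $|{\rm Re}\,E|<\epsilon$ for all $\phi$. The theorem applies locally there to $G=H(rz,\phi)-E$, with $r$ between these moduli. Neither $\det T_L$ nor $\mathcal G$ depends on $r$, so the limit is a single analytic function of $E$ in this region. It is nonzero at large $|{\rm Im}\,E|$, where $r=1$ is allowed and both half-line operators are invertible. Its zeros are thus isolated. By Hurwitz's theorem, the eigenvalues of the finite strip in this region converge to these zeros, which are the eigenvalues of the two half-line operators.

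{\it Number of chiral modes.} Consider one of these operators. Its eigenvalues in the region are isolated and have finite algebraic multiplicity. They do not depend on the allowed $r$, because the weighted spaces for different $r$ are densely nested and the index is zero in each. They are bounded, and they vary continuously with $\phi$ and with the parameters. The net number crossing the imaginary axis over one period of $\phi$ is therefore an integer that is constant in the topological phase. At a Hermitian point it equals the Chern number up to sign \cite{Hatsugai1993}, so it is $\pm1$ everywhere in that phase.

{\it Edges along an axis.} Regard $\tau$ in Eq.~\eqref{eq:H} as an internal index on each site $(n_x,n_y)$ of the square lattice. The resulting operator commutes with $(-1)^{n_x+n_y}\tau_x$, also on a half-plane, and the sector with eigenvalue $+1$ is the physical model. An eigenvector with momentum $k_y$ has a nonzero projection on this sector, since its image under $(-1)^{n_x+n_y}\tau_x$ has momentum $k_y+\pi$. It thus suffices to find an edge state of Eq.~\eqref{eq:H} at fixed $k_y$.

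Write $H=H_0+2t'\sin k_y\,Y$, so that $H_0$ anticommutes with $Y$. A zero mode of $H_0$ with $Y=\pm1$ has the energy in Eq.~\eqref{eq:edge}. The matrix
\begin{equation}
\sigma_zH_0=h+2it'\sin k_x\,Y+\sigma_z(\alpha\tau_z+\Delta\tau_x)
\end{equation}
commutes with $Y$. On each eigenspace of $Y$, the last term is traceless and squares to $s^2$. The two blocks therefore have the determinants $(h\pm2it'\sin k_x)^2-s^2$, whose winding numbers in $k_x$ are opposite. If these are nonzero, one block has a positive Fredholm index on the half-line and hence a zero mode \cite{Bottcher2006}. On the opposite half-line, the other block does.

It remains to compute the winding number. The factor $h+2it'\sin k_x+s$ has a positive real part and does not wind. The real part of the factor $h+2it'\sin k_x-s$ has the sign of $a^2-\alpha^2$, and at $\alpha=\pm a$ this factor equals $i(b+2t'\sin k_x)$. The two solutions $k_x=\pm k_*$ of $\alpha=a$ cross the imaginary axis in opposite directions. They contribute one unit of winding exactly when they lie on opposite sides of the origin, that is, when
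\begin{equation}
\frac{b^2}{t'^2}<4\sin^2k_*=4-(a-2\cos k_y)^2.
\end{equation}
In the same way, the solutions of $\alpha=-a$ contribute nothing when $b^2/t'^2>4-(a+2\cos k_y)^2$. Together these two conditions give Eq.~\eqref{eq:edge}.

\end{document}
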